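\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tphi}{\tilde{\varphi}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of convergence for the parabolic complex Monge-Amp\`ere equation on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gill's theorem on the long time existence and smooth convergence of the parabolic complex Monge-Amp\`ere equation on a compact Hermitian manifold $(M,g)$. The main observation is that the Aubin-Yau inequality takes the same form as in the K\"ahler case once the evolving metric $g'$ is replaced by $g+g'$ inside the logarithm. No estimate for the Monge-Amp\`ere equation is quoted.
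\end{abstract}

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n$, with a Hermitian metric $g$ and associated form $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$. Given a smooth real function $F$, we study the flow
\begin{equation}\label{eq:ma}
\frac{\partial\varphi}{\partial t}=\log\frac{\det g'}{\det g}-F,\qquad g'_{i\bar j}:=g_{i\bar j}+\partial_i\partial_{\bar j}\varphi>0,\qquad \varphi(\cdot,0)=0.
\end{equation}
The corresponding elliptic problem asks for a real number $b$ and a smooth function $\varphi$ with
\begin{equation}\label{eq:elliptic}
\log\frac{\det(g_{i\bar j}+\partial_i\partial_{\bar j}\varphi)}{\det g_{i\bar j}}=F+b,\qquad g_{i\bar j}+\partial_i\partial_{\bar j}\varphi>0,\qquad \int_M\varphi\,\omega^n=0.
\end{equation}

For K\"ahler metrics, Yau solved \eqref{eq:elliptic} in \cite{Yau}, and Cao proved convergence of \eqref{eq:ma} in \cite{Cao}. In the Hermitian setting, Cherrier \cite{Ch}, Guan and Li \cite{GL}, and Tosatti and Weinkove \cite{TW1} solved \eqref{eq:elliptic} under extra hypotheses. Tosatti and Weinkove removed these hypotheses by proving a general zeroth order estimate \cite{TW2}. Gill \cite{G} combined that estimate with a second order estimate, an Evans-Krylov argument and a Li-Yau Harnack inequality to treat the flow.

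Several of these steps now have other proofs. The zeroth order estimate can be obtained from pluripotential theory \cite{DK,GuL} or from the Alexandrov-Bakelman-Pucci principle \cite{Bl,Sz,PT}. Sherman and Weinkove \cite{ShW} replaced the Evans-Krylov argument by a Calabi estimate. Picard and Zhang \cite{PZ} noted that the local parabolic Harnack inequality can replace the one of Li-Yau type.

The work closest to ours is \cite{TW3}. There Tosatti and Weinkove proved $\tr_g g'\le Ce^{A(\varphi-\inf\varphi)}$ for the elliptic equation and deduced the zeroth order estimate by the Moser iteration of \cite{TW1}. Smith \cite{Sm} proved a parabolic version of this second order estimate. Both papers differentiate $\log\tr_g g'$, using either a long tensor calculation or the special coordinates of \cite{GL}. A term involving the torsion and the gradient of $\tr_g g'$ survives, and it is controlled by adding to the test function a nonlinear term introduced by Phong and Sturm \cite{PS}.

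We show that this torsion term can be avoided, and obtain a short, self-contained proof of the main theorem of \cite{G}.

\begin{theorem}[Gill]\label{thm:main}
Suppose that $\int_M\omega^n=1$. For every smooth $F$, the flow \eqref{eq:ma} has a smooth solution on $M\times[0,\infty)$. As $t\to\infty$, the functions
\[
\tphi=\varphi-\int_M\varphi\,\omega^n
\]
converge in $C^\infty$ to a smooth function $\tphi_\infty$. There is a real number $b$ for which $(b,\tphi_\infty)$ solves \eqref{eq:elliptic}, and no other pair does.
\end{theorem}

We remark that the proof uses only short time existence, the maximum principle, two elementary facts about the Euclidean Laplacian, and the linear Schauder estimate. It needs no special coordinates, Gauduchon metric, Moser iteration, Alexandrov-Bakelman-Pucci estimate, pluripotential theory, Evans-Krylov theory or Harnack inequality. Our zeroth order bound depends on two derivatives of $F$, unlike that of \cite{TW2}, but this makes no difference to Theorem \ref{thm:main}.

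Here is an outline of the argument, with the origin of each step. Section 2 bounds the time derivative of $\varphi$ and computes the evolution of $g'$.

Section 3 contains the main point. For a vector field $\xi$ with constant coefficients in a chart, we prove
\begin{equation}\label{eq:intro}
\Big(\frac{\partial}{\partial t}-g'^{i\bar j}\partial_i\partial_{\bar j}\Big)\log\Big(1+\frac{g'(\xi,\bar\xi)}{g(\xi,\bar\xi)}\Big)\le C\tr_{g'}g .
\end{equation}
The added $1$ provides a second term in the Cauchy-Schwarz inequality, and this term absorbs the torsion. The argument of Aubin \cite{Au} and Yau \cite{Yau} then applies with its original linear term $-A\varphi$. Maximizing over directions $\xi$ is a familiar device (see for example \cite{HMW}), but we have not seen \eqref{eq:intro} in the literature.

In Section 4 we deduce the zeroth order estimate from the second order estimate. This order of proof is taken from \cite{TW1}, where it is traced to earlier work of Weinkove. We use the mean value inequality in place of the iteration.

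In Section 5 we bound the first derivatives of $g'$ by Calabi's method \cite{Ca}, in the form given to it by Phong, \v{S}e\v{s}um and Sturm \cite{PSS}. This is a shortened version of the argument of Sherman and Weinkove \cite{ShW}, with a flat reference metric and a logarithmic test function. Section 6 is the usual bootstrap.

In Section 7 we follow Cao \cite{Cao} and Gill \cite{G} in showing that the oscillation of $\partial\varphi/\partial t$ contracts by a fixed factor. We get the contraction from a standard compactness argument and the strong maximum principle.

\section{Preliminary estimates}

The equation in \eqref{eq:ma} is parabolic, so it has a unique smooth solution for a short time from any smooth initial function with $g'>0$. Let $[0,T)$ be the maximal interval of existence for \eqref{eq:ma}.

Fix finitely many holomorphic charts, each defined near the closed ball $\overline{B_3}\subset\mathbb C^n$, whose unit balls $B_1$ cover $M$. All local calculations take place in these charts. Since the unit balls cover $M$, an estimate on every $B_1$ gives one on every $B_3$. We call a constant \emph{uniform} if it depends only on $(M,g)$, $F$ and the charts. The letters $C$ and $c$ denote positive uniform constants that may change between occurrences.

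We write $\varphi_t=\partial\varphi/\partial t$ and
\[
\triangle'=g'^{i\bar j}\partial_i\partial_{\bar j},\qquad L=\frac{\partial}{\partial t}-\triangle'.
\]
Norms of tensors are taken with respect to $g'$. For a positive function $f$ we have
\begin{equation}\label{eq:log}
L\log f=\frac{Lf}{f}+\frac{|\partial f|^2}{f^2}.
\end{equation}
At a point where a function $Q$ attains its maximum over $M\times[0,t']$ at a positive time, we have $\partial Q=0$ and $LQ\ge0$.

\begin{lemma}\label{lem:dt}
The maximum of $\varphi_t(\cdot,t)$ is nonincreasing in $t$, and its minimum is nondecreasing. With $\Lambda=\sup_M|F|$,
\begin{equation}\label{eq:det}
|\varphi_t|\le\Lambda,\qquad e^{-2\Lambda}\le\frac{\det g'}{\det g}\le e^{2\Lambda},\qquad \tr_{g'}g\ge c.
\end{equation}
\end{lemma}

\begin{proof}
The time derivative of \eqref{eq:ma} is $L\varphi_t=0$, and $\varphi_t=-F$ at $t=0$. The maximum principle gives the monotonicity and the first bound. The second bound follows from \eqref{eq:ma}, and the third from the arithmetic-geometric mean inequality.
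\end{proof}

Because $g'-g$ is a complex Hessian, the quantity
\begin{equation}\label{eq:torsion}
\tau_{ik\bar q}:=\partial_ig'_{k\bar q}-\partial_kg'_{i\bar q}=\partial_ig_{k\bar q}-\partial_kg_{i\bar q}
\end{equation}
is a fixed smooth tensor. For the same reason $\partial_k\partial_{\bar l}g'_{i\bar j}-\partial_i\partial_{\bar j}g'_{k\bar l}$ does not depend on $\varphi$. Put $H=F+\log\det g$, so that $\varphi_t=\log\det g'-H$. Applying $\partial_k\partial_{\bar l}$ to this equation gives
\begin{equation}\label{eq:evol}
Lg'_{k\bar l}=-g'^{i\bar j}g'^{p\bar q}\,\partial_kg'_{i\bar q}\,\partial_{\bar l}g'_{p\bar j}+a_{k\bar l},
\end{equation}
where
\[
a_{k\bar l}=g'^{i\bar j}\big(\partial_k\partial_{\bar l}g_{i\bar j}-\partial_i\partial_{\bar j}g_{k\bar l}\big)-\partial_k\partial_{\bar l}H .
\]
By \eqref{eq:det}, each $a_{k\bar l}$ is at most $C\tr_{g'}g$ in absolute value.

\section{The second order estimate}

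We first prove \eqref{eq:intro}. For a constant vector $\xi\in\mathbb C^n$, an index $\xi$ means contraction with $\xi$. Thus $g_{\xi\bar\xi}=g_{k\bar l}\,\xi^k\overline{\xi^l}$ and $\partial_\xi=\xi^k\partial_k$.

\begin{lemma}\label{lem:key}
There is a uniform $C_0$ such that, in each chart and for each constant $\xi\neq0$,
\[
L\log\Big(1+\frac{g'_{\xi\bar\xi}}{g_{\xi\bar\xi}}\Big)\le C_0\tr_{g'}g .
\]
\end{lemma}

\begin{proof}
We may take $\xi$ of Euclidean length one, so that $g_{\xi\bar\xi}\ge c$. Let $P=g'_{\xi\bar\xi}+g_{\xi\bar\xi}$, and let $X$ be the norm of the tensor $(\partial_\xi g'_{i\bar q})$. By \eqref{eq:evol},
\begin{equation}\label{eq:LP}
LP\le-X^2+C\tr_{g'}g .
\end{equation}
By \eqref{eq:torsion},
\[
\partial_iP=\partial_\xi g'_{i\bar\xi}+\sigma_i,\qquad \sigma_i=\tau_{i\xi\bar\xi}+\partial_ig_{\xi\bar\xi}.
\]
The first term on the right is the contraction of $(\partial_\xi g'_{i\bar q})$ with $\bar\xi$, so its norm is at most $X\,(g'_{\xi\bar\xi})^{1/2}$. The components $\sigma_i$ are bounded, so $|\sigma|^2\le C(\tr_{g'}g)\,g_{\xi\bar\xi}$. The Cauchy-Schwarz inequality in $\mathbb R^2$ now gives
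\begin{equation}\label{eq:CS}
|\partial P|^2\le\Big(X\,(g'_{\xi\bar\xi})^{1/2}+(C\tr_{g'}g)^{1/2}(g_{\xi\bar\xi})^{1/2}\Big)^2\le\big(X^2+C\tr_{g'}g\big)P .
\end{equation}
When we insert \eqref{eq:LP} and \eqref{eq:CS} into \eqref{eq:log}, the terms $X^2$ cancel. Hence
\[
L\log P\le \frac{C\tr_{g'}g}{P}\le C\tr_{g'}g.
\]
Finally, $\log g_{\xi\bar\xi}$ is independent of time and has bounded second derivatives, so $|L\log g_{\xi\bar\xi}|\le C\tr_{g'}g$. Subtracting proves the lemma.
\end{proof}

\begin{theorem}\label{thm:second}
There are uniform constants $A$ and $C$ such that, at each time $t\in[0,T)$,
\[
g'\le C\,e^{A(\varphi-\min_M\varphi(\cdot,t))}\,g .
\]
\end{theorem}

\begin{proof}
Fix $t'\in[0,T)$ and define, on $M\times[0,t']$,
\[
\psi=\varphi-\min_M\varphi(\cdot,t')+\Lambda(t'-t).
\]
Since $|\varphi_t|\le\Lambda$ and $\triangle'\varphi=n-\tr_{g'}g$, we have
\[
\psi\ge0,\qquad L\psi\ge\tr_{g'}g-n-2\Lambda .
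\]
Let $A=C_0+1$. The function
\[
Q=\log\Big(1+\frac{g'_{\xi\bar\xi}}{g_{\xi\bar\xi}}\Big)-A\psi
\]
is defined on the compact space $\mathbb P(T^{1,0}M)\times[0,t']$. Let $(x_0,[\xi],t_0)$ be a maximum point. If $t_0=0$, then $Q\le\log2$.

If $t_0>0$, extend $\xi$ with constant coefficients in one of our charts around $x_0$. Then $Q$ becomes a function of $(x,t)$ with a maximum at $(x_0,t_0)$. At that point Lemma \ref{lem:key} gives
\[
0\le LQ\le-\tr_{g'}g+A(n+2\Lambda).
\]
So the eigenvalues of $g'$ with respect to $g$ are bounded below at $(x_0,t_0)$. Their product is bounded above by \eqref{eq:det}, and hence each of them is bounded above. Since $\psi\ge0$, the maximum of $Q$ is at most $C$.

In both cases, the inequality $Q\le C$ at time $t'$ is the required estimate.
\end{proof}

\section{The zeroth order estimate}

In this section we work at a fixed time and write $\triangle_0$ for the Euclidean Laplacian of a chart. We use the mean value inequality in the form
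\begin{equation}\label{eq:mean}
\triangle_0f\le C\ \text{ on }B_r(x)\quad\Longrightarrow\quad\frac1{|B_r|}\int_{B_r(x)}f\le f(x)+Cr^2 .
\end{equation}
It holds because $f-C|z-x|^2/4n$ is superharmonic.

\begin{theorem}\label{thm:zero}
There is a uniform $C$ such that $|\tphi|\le C$ and $C^{-1}g\le g'\le Cg$ on $M\times[0,T)$.
\end{theorem}

\begin{proof}
Let $u=\varphi-\min_M\varphi$ and $v=\max_M\varphi-\varphi$. Both are nonnegative, and their sum is the constant $D=\max_M\varphi-\min_M\varphi$. By Theorem \ref{thm:second} and \eqref{eq:det}, it is enough to bound $D$.

We first recall the standard $L^1$ bound for $v$. Since $g'>0$, we have $\triangle_0v\le C$. For $x\in B_1$ we have $B_1\subset B_2(x)\subset B_3$, so \eqref{eq:mean} gives
\[
\int_{B_1}v\le C\Big(1+\inf_{B_1}v\Big)
\]
in every chart. In at least one chart the infimum is zero. A bound for the integral of $v$ over one unit ball bounds the infimum of $v$ over each unit ball that meets it, because the overlap is a fixed nonempty open set. As $M$ is connected, we reach all the charts in finitely many steps. Thus
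\begin{equation}\label{eq:L1}
\int_Mv\,\omega^n\le C.
\end{equation}

Now let $w=e^{-Au}$. Theorem \ref{thm:second} gives $\triangle_0u\le Ce^{Au}$, and therefore
\[
\triangle_0w\ge-Ae^{-Au}\triangle_0u\ge-C .
\]
Let $x_0$ be a minimum point of $\varphi$, so that $w(x_0)=1$, and take a chart with $x_0\in B_1$. By \eqref{eq:mean} applied to $-w$, there is a uniform $r\in(0,1]$ such that the average of $w$ over $B_r(x_0)$ is at least $1/2$. On the other hand,
\[
Dw=ue^{-Au}+vw\le A^{-1}+v .
\]
Averaging over $B_r(x_0)$ and using \eqref{eq:L1}, we obtain $D\le C$.
\end{proof}

\section{The Lipschitz estimate for the metric}

The estimate of this section is local, and we work in one chart. By Theorem \ref{thm:zero}, $g'$ is uniformly equivalent to the Euclidean metric there.

\begin{theorem}\label{thm:third}
The first spatial derivatives of $g'_{i\bar j}$ are uniformly bounded on $B_2\times[0,T)$.
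\end{theorem}

Let $\Gamma_{mk}^p=g'^{p\bar l}\partial_mg'_{k\bar l}$. We regard $\Gamma$ as a section of the holomorphic bundle $V=T^*\otimes T^*\otimes T$ over the chart, where $T$ here stands for the holomorphic tangent bundle. Let $\nabla$ be the $(1,0)$ part of the Chern connection of $g'$, and put
\[
S=1+|\Gamma|^2,\qquad N=\big(|\nabla\Gamma|^2+|\bar\partial\Gamma|^2\big)^{1/2}.
\]
From $\partial_mg'_{k\bar l}=\Gamma^p_{mk}g'_{p\bar l}$ and its conjugate, all first spatial derivatives of $g'$ are $O(S^{1/2})$ and all second spatial derivatives are $O(S+N)$.

\begin{lemma}\label{lem:calabi}
We have $LS\le CS^{3/2}$.
\end{lemma}

\begin{proof}
Write $\Gamma_m$ for the matrix $(\Gamma_{mk}^p)$ with row index $k$, so that $\Gamma_m=(\partial_mg')\,g'^{-1}$. Define endomorphisms
\[
G=(\partial_tg')\,g'^{-1},\qquad K=g'^{i\bar j}\partial_{\bar j}\Gamma_i,\qquad E=G-K.
\]
Lowering an index gives $G_{k\bar l}=\partial_tg'_{k\bar l}$ and
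\[
K_{k\bar l}=\triangle'g'_{k\bar l}-g'^{i\bar j}g'^{p\bar q}\,\partial_ig'_{k\bar q}\,\partial_{\bar j}g'_{p\bar l}.
\]
In particular $G$ and $K$ are Hermitian. By \eqref{eq:evol} and \eqref{eq:torsion}, the terms of $E$ that are quadratic in the derivatives of $g'$ cancel:
\[
E_{k\bar l}=a_{k\bar l}+g'^{i\bar j}g'^{p\bar q}\big(\tau_{ik\bar q}\,\partial_{\bar j}g'_{p\bar l}+\overline{\tau_{jl\bar p}}\,\partial_kg'_{i\bar q}\big).
\]
Consequently
\begin{equation}\label{eq:E}
E=O(S^{1/2}),\qquad\nabla E=O(S+N).
\end{equation}

Next we compute the evolution of $\Gamma$. Equality of the mixed partial derivatives of $g'$ gives
\[
\partial_t\Gamma_m=\partial_mG+[G,\Gamma_m]=\nabla_mG,\qquad \partial_m\Gamma_i-\partial_i\Gamma_m=[\Gamma_m,\Gamma_i].
\]
For fixed $j$, the section $\partial_{\bar j}\Gamma$ of $V$ has covariant derivative
\[
\nabla_m\partial_{\bar j}\Gamma_i=\partial_m\partial_{\bar j}\Gamma_i+[\partial_{\bar j}\Gamma_i,\Gamma_m]-\Gamma_{mi}^r\,\partial_{\bar j}\Gamma_r .
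\]
So applying $\partial_{\bar j}$ to the second identity above yields the Bianchi identity
\[
\nabla_m\partial_{\bar j}\Gamma_i-\nabla_i\partial_{\bar j}\Gamma_m=-g'^{r\bar q}\tau_{mi\bar q}\,\partial_{\bar j}\Gamma_r=O(N).
\]
Since $\nabla_mK=g'^{i\bar j}\nabla_m\partial_{\bar j}\Gamma_i$, we conclude from \eqref{eq:E} that
\begin{equation}\label{eq:Gamma}
\partial_t\Gamma_m-g'^{i\bar j}\nabla_i\partial_{\bar j}\Gamma_m=\nabla_mE+O(N)=O(S+N).
\end{equation}

Let endomorphisms act on $V$ as derivations, denoted by a dot. The product rule and the commutation formula $\partial_{\bar j}\nabla_i-\nabla_i\partial_{\bar j}=(\partial_{\bar j}\Gamma_i)\,\cdot$ give
\begin{align*}
\partial_tS&=2\Real\langle\partial_t\Gamma,\Gamma\rangle+\langle G\cdot\Gamma,\Gamma\rangle,\\
\triangle'S&=2\Real\langle g'^{i\bar j}\nabla_i\partial_{\bar j}\Gamma,\Gamma\rangle+\langle K\cdot\Gamma,\Gamma\rangle+N^2 .
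\end{align*}
Subtracting, and using \eqref{eq:E} and \eqref{eq:Gamma}, we find
\[
LS\le CS^{1/2}(S+N)-N^2\le CS^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Let $h=\sum_kg'_{k\bar k}$, which is uniformly bounded. We have $|\partial h|^2\le CS$, and \eqref{eq:evol} gives $Lh\le-cS+C$. Let $\rho=9-|z|^2$. On $B_3$, both $|L\log\rho|$ and $|\partial\log\rho|^2$ are at most $C\rho^{-2}$.

For $\varepsilon\in(0,1]$ and $t'<T$, consider
\[
Q=\log S+2\log\rho+\varepsilon h\qquad\text{on }B_3\times[0,t'].
\]
This function tends to $-\infty$ at $\partial B_3$, so it attains a maximum. If it does so at time zero, then $Q\le C$. Otherwise $\partial Q=0$ at the maximum point, which gives
\[
|\partial\log S|^2\le C\rho^{-2}+C\varepsilon^2S.
\]
By \eqref{eq:log} and Lemma \ref{lem:calabi}, at that point
\[
0\le LQ\le CS^{1/2}+C\rho^{-2}+(C\varepsilon^2-c\,\varepsilon)S ,
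\]
with $C$ and $c$ independent of $\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon\le c/2$. Then $\rho^2S\le C$ at the maximum point, and again $Q\le C$. Hence $S\le C$ on $B_2\times[0,t']$, with $C$ independent of $t'$.
\end{proof}

\section{Long time existence and smoothness}

Let $C^\alpha$ and $C^{2+\alpha}$ denote the parabolic H\"older spaces. We use the interior Schauder estimate \cite[Theorem 4.9]{L} in the following form. Suppose that $v$ is smooth and $Lv=f$ on a cylinder $B_r(x)\times(t-r^2,t]$. Then
\begin{equation}\label{eq:schauder}
\|v\|_{C^{2+\alpha}}\le C\big(\sup|v|+\|f\|_{C^\alpha}\big),
\end{equation}
where the left side is taken over the cylinder of radius $r/2$ and the right side over the full cylinder. Here the constant depends only on $n$, $r$, $\alpha\in(0,1)$, and the ellipticity constants and $C^\alpha$ norm of $g'^{i\bar j}$.

\begin{theorem}\label{thm:long}
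Every derivative of $\tphi$ is bounded on $M\times[0,T)$, and $T=\infty$.
\end{theorem}

\begin{proof}
We first check that $g'$ is H\"older continuous in time. Let $\chi_r$ be a standard spatial mollifier of radius $r\le1$. On $B_1$, Theorem \ref{thm:third} and \eqref{eq:det} give
\[
|g'_{i\bar j}-g'_{i\bar j}*\chi_r|\le Cr,\qquad |\partial_t(g'_{i\bar j}*\chi_r)|=|\varphi_t*\partial_i\partial_{\bar j}\chi_r|\le Cr^{-2}.
\]
For $0<|t-s|\le1$, the choice $r=|t-s|^{1/3}$ shows that
\[
|g'_{i\bar j}(x,t)-g'_{i\bar j}(x,s)|\le C|t-s|^{1/3}.
\]
Thus $g'$ is bounded in $C^\alpha$ with $\alpha=2/3$. Moreover $\tphi$ and $\triangle_0\tphi$ are bounded by Theorem \ref{thm:zero}. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} therefore bounds the spatial gradient of $\varphi$.

Let $D^k$ denote any real spatial coordinate derivative of order $k\ge1$. We claim that for every $k$ and every $\varepsilon\in(0,T)$ the following holds on $t\ge\varepsilon$: the function $D^k\varphi$ is bounded, and the spatial derivatives of $g'$ of order at most $k-1$ are bounded in $C^\alpha$. We have just proved this for $k=1$.

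Differentiating \eqref{eq:ma} once gives $L(D\varphi)=g'^{i\bar j}Dg_{i\bar j}-DH$. After $k-1$ further differentiations, we see that $L(D^k\varphi)$ is a smooth function of $z$ and of the spatial derivatives of $g'$ of order at most $k-1$. So if the claim holds for $k$, then \eqref{eq:schauder} bounds $D^k\varphi$ in $C^{2+\alpha}$ on $t\ge\varepsilon$, for every $\varepsilon$. This gives the claim for $k+1$.

The equation \eqref{eq:ma} now bounds all derivatives involving $t$. On a fixed initial interval $[0,\varepsilon]$ the bounds hold by compactness.

If $T$ were finite, we would also have $|\varphi|\le\Lambda T$. Then $\varphi$ would extend smoothly to $M\times[0,T]$, with $g'\ge C^{-1}g$. Short time existence from $\varphi(\cdot,T)$ would prolong the solution, which contradicts the maximality of $T$.
\end{proof}

\section{Convergence of the flow}

We use the strong maximum principle for the operators $\partial_t-a^{i\bar j}\partial_i\partial_{\bar j}$ and $a^{i\bar j}\partial_i\partial_{\bar j}$ with continuous positive definite coefficients (see \cite[Chapter II]{L} and \cite[Theorem 3.5]{GT}). A classical solution of the parabolic equation on $M\times(s,s']$ that attains its maximum at time $s'$ is constant. A classical solution of the elliptic equation on $M$ is constant.

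Let $\theta(t)=\max_M\varphi_t(\cdot,t)-\min_M\varphi_t(\cdot,t)$. This is nonincreasing by Lemma \ref{lem:dt}.

\begin{lemma}\label{lem:decay}
There is $\delta\in(0,1)$ such that $\theta(t+2)\le\delta\,\theta(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If not, there are times $t_m$ with $\theta(t_m+2)>(1-\frac1m)\theta(t_m)$. In particular $\theta(t_m)>0$. On $M\times[0,2]$ define
\[
u_m(x,s)=\frac{\varphi_t(x,t_m+s)-\min_M\varphi_t(\cdot,t_m)}{\theta(t_m)} .
\]
By Lemma \ref{lem:dt}, $0\le u_m\le1$. Also
\[
\partial_su_m=g'^{i\bar j}(x,t_m+s)\,\partial_i\partial_{\bar j}u_m .
\]
The coefficients are uniformly positive definite and bounded in $C^\alpha$, so \eqref{eq:schauder} bounds $u_m$ in $C^{2+\alpha}(M\times[1,2])$.

After passing to a subsequence, the coefficients converge uniformly, and $u_m$ converges on $M\times[1,2]$ to a classical solution $u$ of the limiting equation. We have $0\le u\le1$, and $u(\cdot,2)$ has oscillation $1$. Thus $u$ attains its maximum at $s=2$ without being constant, which contradicts the strong maximum principle.
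\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The solution exists for all time by Theorem \ref{thm:long}. Lemma \ref{lem:decay} and the monotonicity of $\theta$ give $\theta(t)\le Ce^{-\eta t}$ for some $\eta>0$. The intervals $[\min_M\varphi_t,\max_M\varphi_t]$ are nested, so $\varphi_t$ converges uniformly to a constant $b$. Since $\int_M\omega^n=1$,
\[
\Big|\frac{\partial\tphi}{\partial t}\Big|=\Big|\varphi_t-\int_M\varphi_t\,\omega^n\Big|\le\theta(t)\le Ce^{-\eta t}.
\]
Hence $\tphi$ converges uniformly to a function $\tphi_\infty$. By Theorem \ref{thm:long} and the Arzel\`a-Ascoli theorem, the limit is smooth and the convergence is in $C^\infty$. Letting $t\to\infty$ in \eqref{eq:ma}, and using $g'\ge C^{-1}g$ and $\int_M\tphi\,\omega^n=0$, we see that $(b,\tphi_\infty)$ solves \eqref{eq:elliptic}.

Uniqueness is proved in the usual way. Let $(b_0,\varphi_0)$ and $(b_1,\varphi_1)$ solve \eqref{eq:elliptic}, with corresponding metrics $g_0$ and $g_1$. At a maximum point of $\varphi_1-\varphi_0$ we have $g_1\le g_0$, so $b_1\le b_0$. By symmetry $b_1=b_0$. With $g_s=(1-s)g_0+sg_1$, it follows that
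\[
0=\log\det g_1-\log\det g_0=\Big(\int_0^1g_s^{i\bar j}\,ds\Big)\partial_i\partial_{\bar j}(\varphi_1-\varphi_0).
\]
The strong maximum principle shows that $\varphi_1-\varphi_0$ is constant, and the normalization in \eqref{eq:elliptic} makes this constant zero.
\end{proof}

\end{document}
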